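\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Volume}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the Dynamics Theorem\\ for $CMC$ surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Dynamics Theorem of Meeks and Tinaglia for strongly Alexandrov embedded surfaces in $\R^3$ with nonzero constant mean curvature and bounded second fundamental form. The proof rests on the distance function to the surface, the maximum principle and elementary Morse theory. It uses no minimal surfaces, stability theory or laminations. One inequality in the original statement bounds the area in a ball by the enclosed volume in the same ball. We prove it with a slightly larger ball for the volume, and we show by examples that it is false without this correction.

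\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 53C42, 57R70
\end{abstract}

\section{Introduction.}

One way to understand a noncompact surface $M\subset\R^3$ of nonzero constant mean curvature ($CMC$) is to translate its distant points to the origin and pass to limits. When $M$ is properly embedded and has bounded second fundamental form, the components through the origin of these limits form a space $\T(M)$. The $CMC$ Dynamics Theorem of Meeks and Tinaglia~\cite[Theorem 2.3]{mt} says that $\T(M)$ is a compact metric space which contains minimal invariant sets. It also describes the region $W$ on the mean convex side of $M$, and this is where its difficulty lies.

In section 2, we prove the nine items of the Dynamics Theorem. The two main steps are the following, where $H$ is the mean curvature and $\Lambda$ bounds the second fundamental form.
\begin{quote}
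{\it At each of its points, $M$ is touched from inside $W$ by a ball of radius $H^2/(150\Lambda^3)$.}
\end{quote}
\begin{quote}
{\it $W$ carries a Morse function which increases towards the boundary, has critical points of index $0$ and $1$ only, and has no unbounded gradient line.}
\end{quote}
The first step is one application of the second derivative test. It gives properness, the regular neighborhood, the area bounds and compactness. The second step shows that $W$ is a handlebody. The function is a smoothing of
$$e^{-\Lambda d(x)}+2\cos(\delta|x|),$$
where $d$ is the distance to $M$ and $\delta$ is small. The first term controls the index. The second term hardly changes the derivatives, but it makes the function alternate in sign on a sequence of concentric spheres, and this traps the gradient lines.

The statement in~\cite{mt} needs one correction. It asserts that the area of $M$ in a ball of radius $R\geq1$ centered on $M$ is at most a constant $c_2(H,\Lambda)$ times the volume of $W$ in that ball. We prove this with the volume taken in the ball of radius $R+s$, for any fixed $s>0$, which gives the same cubical area growth. In section 3, we show that the change is unavoidable:
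\begin{quote}
{\it With the same ball on both sides the inequality is false, even for connected, properly embedded surfaces.}
\end{quote}
Every other assertion of the theorem is proved as stated, and section 3 plays no role in the proof. We do not revisit the applications given in the later sections of~\cite{mt}.

In~\cite{mt}, properness and the regular neighborhood are quoted from Meeks-Rosenberg~\cite{mr} and Meeks-Tinaglia~\cite{mt2}. The latter paper derives properness from the stability of limit leaves of laminations, and it finds the neighborhood of a proper surface by comparing two oppositely oriented sheets. Our first step is a version of that comparison which does not need properness. The handlebody property is obtained in~\cite{mt} from the work of Frohman-Meeks~\cite{fm} and Freedman~\cite{fr}, combined with theorems of Fischer-Colbrie~\cite{fc} and Schoen~\cite{sc} on minimal surfaces. Our second step replaces all four.

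Morse theory for a modified distance function on a compact mean convex manifold goes back to Sha~\cite{sha} and Wu~\cite{wu}. For functions that are subharmonic on all planes, see Harvey-Lawson~\cite{hl} and Forstneri\v c~\cite{fo}. What we add is the oscillating term, which handles noncompactness and which we have not seen elsewhere. A by-product is that each component of a limit region has connected boundary; for recent results of this kind, see Ge~\cite{ge} and Xue~\cite{xue}. The upper area bound is the usual tube computation, as in~\cite{mt2} and Niu~\cite{niu}. The dynamical items are Birkhoff's classical argument for minimal sets, and there we only streamline~\cite{mt}, which was motivated by Meeks-P\'erez-Ros~\cite{mpr}.

\section{The Dynamics Theorem by way of the distance function.}

We begin with the definitions of~\cite{mt}. We write $\B(p,R)$ for the open ball with center $p$ and radius $R$, and $\B(R)=\B(\vec0,R)$.

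\begin{definition}
Let $W$ be a complete flat three-manifold with nonempty boundary, and let $f\colon W\to\R^3$ be an isometric immersion which is one-to-one on $\Int W$. If $\partial W$ has constant mean curvature $H>0$ for the inward unit normal $N$, then $M=f(\partial W)$ is a {\em strongly Alexandrov embedded $CMC$ surface}. We regard $M$ as the immersed surface $\partial W$, and we often write $p$ for $f(p)$.
\end{definition}

\begin{definition}
Let $M$ be such a surface, connected, noncompact and with bounded second fundamental form.
\begin{enumerate}
\item Consider the strongly Alexandrov embedded surfaces which are $C^2$ limits on compact sets of translates $M-p_n$, with $p_n\in M$ and $|p_n|\to\infty$. The set $\T(M)$ consists of their components through the origin, each with a chosen base point over the origin. (We will see that these components are themselves strongly Alexandrov embedded.)
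\item A set $\Delta\subset\T(M)$ is {\em $\T$-invariant} if it contains $\T(\Sigma)$ for each of its elements $\Sigma$. It is {\em minimal} if it is minimal under inclusion among the nonempty $\T$-invariant sets.
\end{enumerate}
\end{definition}

\begin{theorem}[$CMC$ Dynamics Theorem]\label{T}
Suppose $M=f(\partial W)$ is a strongly Alexandrov embedded $CMC$ surface which is connected and noncompact. Let $H$ be its mean curvature, and suppose that its second fundamental form has norm at most $\Lambda$. Then:
\begin{enumerate}
\item The immersion of $M$ is proper.
\item There are $\ve,c_1,c_2>0$, depending only on $H$ and $\Lambda$, such that $M$ has a regular neighborhood of radius $\ve$ in $W$ and, for $p\in M$, $R\geq1$ and $0<s\leq1$,
\begin{equation}\label{av}
c_1\Vol(W\cap\B(p,R))\leq\Area(M\cap\B(p,R))\leq\frac{c_2}{s}\Vol(W\cap\B(p,R+s)).
\end{equation}
Moreover, $\Area(M\cap\B(R))\leq\frac{4\pi c_2}{3}R^3$ for $R\geq1$.
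\item The distance to $\partial W$ is less than $\frac1H$ throughout $W$, and $W$ is a handlebody. That is, $W$ is homeomorphic to a closed regular neighborhood of a connected, properly embedded one-complex in $\R^3$.
\item $\T(M)$ is a nonempty $\T$-invariant set.
\item The Hausdorff distance between compact sets of $\R^3$ induces a metric on $\T(M)$, which gives it a natural compact topology.
\item $\T(M)$ is connected whenever $M\in\T(M)$, and in particular whenever a nonzero translation preserves $M$.
\item A nonempty $\Delta\subset\T(M)$ is a minimal $\T$-invariant set exactly when $\T(\Sigma)=\Delta$ for all $\Sigma\in\Delta$.
\item Each nonempty $\T$-invariant subset of $\T(M)$, including $\T(M)$ itself, contains a minimal one.
\item Minimal $\T$-invariant sets are compact and connected.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} We first fix notation. Identify $\Int W$ with the open set $\Omega=f(\Int W)$, and let $d(x)=\operatorname{dist}(x,\R^3-\Omega)$. We will use four elementary facts.

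\begin{enumerate}
\item[(a)] $M$ is disjoint from $\Omega$. Otherwise, interior points of $W$ near some boundary point would have the same images as other interior points.

\item[(b)] If a segment $[x,y)$ lies in $\Omega$ and $y\notin\Omega$, then by completeness it converges in $W$ to a point $q\in\partial W$ over $y$, and $\langle N(q),x-y\rangle\geq0$. Thus $d$ is the distance to $\partial W$ in $W$. Taking $y$ nearest to $x$ and using (a), we can write each $x\in\Omega$ as $x=q+d(x)N(q)$.

\item[(c)] $d\leq\frac1H$. Indeed, the ball $\B(x,d(x))$ misses $M$ and touches it at $q$, so both principal curvatures at $q$ are at most $1/d(x)$.

\item[(d)] Given $p\in M$, take Euclidean coordinates $y=(y',y_3)$ with $p=\vec0$ and $N(p)=e_3$. Since $M$ is complete, a neighborhood of $p$ in $M$ is the graph of a function $g$ over $\{|y'|\leq\frac1{4\Lambda}\}$, with
$$\|D^2g\|\leq2\Lambda,\qquad|\nabla g|\leq2\Lambda|y'|,\qquad|g|\leq\Lambda|y'|^2.$$
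This is the usual consequence of $\|D^2g\|\leq\Lambda(1+|\nabla g|^2)^{3/2}$.
\end{enumerate}

Note that $H\leq\Lambda$, and set $\ve=H^2/(300\Lambda^3)$.

\begin{assertion}\label{ball}
For every $p\in M$, the ball $\B(p+2\ve N(p),2\ve)$ lies in $\Omega$.
\end{assertion}

\begin{proof}
Use the coordinates in (d). Define $r\leq\frac1{5\Lambda}$ by $r^2=H/(25\Lambda^3)$, and let
$$F(y)=y_3-g(y')+\tfrac H2|y'|^2,\qquad K=\{y\notin\Omega\mid|y'|\leq r,\ y_3>g(y')\}.$$
The set $K$ is closed, because $\Omega$ contains some thin layer above the compact graph. We claim that $F\geq\frac12Hr^2=6\ve$ on $K$.

If not, $F|_K$ attains its minimum at a point $y$ with $|y'|<r$. On the open vertical segment from the graph up to $y$, the function $F$ is smaller than $F(y)$, so this segment lies in $\Omega$. By (b), it ends at a point $q\in M$ over $y$ with $\langle N(q),e_3\rangle\leq0$. By (a), a neighborhood of $q$ in $M$ is mapped into $K$, so $F|_M$ has a local minimum at $q$. Since $\partial_3F=1$, it follows that $N(q)=-\nabla F/|\nabla F|$, and at $q$,
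\begin{equation}\label{test}
0\leq\Delta_MF=\Delta F-D^2F(N,N)-2H|\nabla F|.
\end{equation}
The Hessian $D^2F$ involves only horizontal directions and has norm at most $3\Lambda$. The horizontal part of $N(q)$ has length at most $3\Lambda r$. Hence $|D^2F(N,N)|\leq27\Lambda^3r^2$. The mean curvature equation gives
$$\Delta g=2H\sqrt{1+|\nabla g|^2}+\frac{D^2g(\nabla g,\nabla g)}{1+|\nabla g|^2}\geq2H-8\Lambda^3r^2,$$
so $\Delta F=2H-\Delta g\leq8\Lambda^3r^2$. The right side of \eqref{test} is therefore at most $35\Lambda^3r^2-2H<0$. This contradiction proves the claim.

A point $y\in\B(2\ve e_3,2\ve)$ satisfies $|y'|<2\ve<r$ and $|y'|^2<4\ve y_3$. Hence $g(y')<y_3$ and $F(y)<4\ve+6\Lambda\ve^2<6\ve$. By the claim, $y\in\Omega$.
\end{proof}

We now prove items {\it 1} and {\it 2}. Let $\Psi(p,t)=p+tN(p)$. By the assertion, for $0<t<2\ve$, $f(p)$ is the only point of $\R^3-\Omega$ nearest to $\Psi(p,t)$. So $\Psi(p,t)$ determines $t$ and the normal segment in $\Omega$, and hence also the endpoint $p$ of this segment in $W$. The Jacobian $(1-t\kappa_1)(1-t\kappa_2)$ of $\Psi$ lies in $[\frac12,2]$, where $\kappa_1,\kappa_2$ are the principal curvatures. Together with (b), this shows that $\Psi$ is a diffeomorphism from $M\times[0,2\ve)$ onto $\{d<2\ve\}\subset W$. This is the required regular neighborhood. On it $d$ is smooth, with $d=t$, $\nabla d=N(p)$ and $\|D^2d\|\leq2\Lambda$.

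In particular, $\Psi(\cdot,\ve)$ embeds $M$ onto the closed set $\{d=\ve\}\subset\R^3$. The immersion of $M$ is at distance $\ve$ from this proper map, which proves item {\it 1}.

For any $x\in\R^3$ and $0<t\leq\ve$, the image under $\Psi$ of $(M\cap\B(x,R))\times(0,t)$ lies in $W\cap\B(x,R+t)$. Hence
$$\tfrac t2\Area(M\cap\B(x,R))\leq\Vol(W\cap\B(x,R+t)).$$
Taking $t=s\min\{1,\ve\}$ and $c_2=16/\min\{1,\ve\}$ gives the upper bound in \eqref{av} and the cubical bound.

For the lower bound, let $a=\frac1H$. By (d), the area of $M$ in a ball of radius $\min\{1,a\}$ centered on $M$ is at least some $c(H,\Lambda)>0$. This settles the case $R\leq3a$. If $R>3a$, choose a maximal $a$-separated set $\{x_j\}$ in $\B(p,R-2a)$. The convex sets $Q_j=\B(x_j,3a)\cap\B(p,R)$ cover $\B(p,R)$ with multiplicity at most $7^3$, so it suffices to prove the bound in each $Q_j$. If $M$ meets $\overline\B(x_j,a)$, then $\Area(M\cap Q_j)\geq c$, while $\Vol(Q_j)\leq36\pi a^3$. Otherwise $x_j\notin\Omega$ by (c). By (b), every segment from $x_j$ to a point of $\Omega\cap Q_j$ then meets $M\cap Q_j$, at a distance at least $a$ from $x_j$. In polar coordinates about $x_j$, this gives
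$$\Vol(W\cap Q_j)\leq\tfrac13(3a)^3\,a^{-2}\Area(M\cap Q_j),$$
and item {\it 2} is proved.

We next prove item {\it 3}. If equality holds in (c), then a sphere of mean curvature $H$ touches $M$ from inside. By Hopf's maximum principle, $M$ is this sphere, which is impossible since $M$ is noncompact. So $d<\frac1H$.

The closed domain $V=\{d\geq\ve\}\subset\R^3$ is $W$ with a collar removed, so it is diffeomorphic to $W$. We will show that $V$ is a handlebody.

\begin{assertion}\label{morse}
There exist $\delta>0$ and a Morse function $u$ on $V$ such that:
\begin{enumerate}
\item[(i)] $D^2u$ has positive trace on every two-plane, at every point;
\item[(ii)] the outward normal derivative of $u$ is positive on $\partial V$;
\item[(iii)] $(-1)^ku>0$ on $V\cap\partial\B(k\pi/\delta)$, for $k=1,2,\ldots$
\end{enumerate}
\end{assertion}

\begin{proof}
Let $v=e^{-\Lambda d}$ and $b=H\Lambda e^{-\Lambda/H}$. Write $x\in\Omega$ as $q+d(x)N(q)$, and use the coordinates in (d) at $q$, with axes in the principal directions. By (a), $d(y)\leq y_3-g(y')$ near $x$, with equality at $x$. So the smooth function $\varphi(y)=e^{\Lambda(g(y')-y_3)}$ touches $v$ from below at $x$, and
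$$D^2\varphi(x)=\Lambda v(x)\operatorname{diag}(\kappa_1,\kappa_2,\Lambda).$$
Since $\kappa_i\leq\Lambda$, the trace of this form on any two-plane is at least $\Lambda v(x)(\kappa_1+\kappa_2)$, and this is at least $2b$ by (c).

It follows that $w=v-\frac b4|x|^2$ is subharmonic on $P\cap\Omega$ for each affine plane $P$. Indeed, $w|_P$ is touched from below at each point by a function with positive Laplacian, so $w|_P$ minus a harmonic function has no local maximum.

Subharmonicity on all planes is preserved by averaging translates. Let $\widetilde v$ be the convolution of $v$ with a radial mollifier of radius $\eta<\ve/2$. Such a convolution changes $|x|^2$ by a constant. So $\widetilde v$ is smooth near $V$, $0<\widetilde v\leq1$, and $D^2\widetilde v$ has trace at least $b$ on every two-plane. On $\partial V$ the outward derivative of $v$ equals $\Lambda e^{-\Lambda\ve}$, and $D^2v$ is bounded on $\{0<d<2\ve\}$. Hence, for small $\eta$, the outward derivative of $\widetilde v$ is at least $\frac12\Lambda e^{-\Lambda\ve}$.

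The function $\cos(\delta|x|)$ is smooth on $\R^3$, with gradient at most $\delta$ and Hessian at most $\delta^2$ in norm. So $\widetilde v+2\cos(\delta|x|)$ satisfies (i)--(iii) when $\delta$ is small. These conditions are open in the strong $C^2$ topology, in which Morse functions are dense~\cite[Chapter 6]{hi}.
\end{proof}

By (i), the critical points of $u$ have index $0$ or $1$. They form a closed discrete subset of $\R^3$ contained in $\Int V$. Let $\xi$ be a gradient-like vector field for $u$ which equals $\nabla u$ near $\partial V$. This means that $\xi u>0$ away from the critical points, and that near each of them $\xi$ is the Euclidean gradient of $u$ in Morse coordinates~\cite[\S3]{mi}.

By (iii), a path along which $u$ increases cannot meet three consecutive spheres $\partial\B(k\pi/\delta)$. Therefore,
\begin{equation}\label{trap}
|x|\ \text{varies by at most } 3\pi/\delta \text{ along any trajectory of any such field } \xi.
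\end{equation}
In particular, each trajectory stays in a compact set. So it begins at a critical point, and it ends at a critical point or on $\partial V$. From here on we can argue as on a compact manifold.

Exactly two trajectories end at a point $z$ of index $1$, and we may assume that both begin at minima. Indeed, the trajectories which begin at points of index $1$ cross a level just below $z$ in countably many curves. An arbitrarily small change of $\xi$ near $z$ and above this level moves the two trajectories off these curves~\cite[\S4]{mi}. We treat the points $z$ one at a time, with changes small enough to preserve the finitely many open conditions already obtained. By \eqref{trap}, the trajectories ending at a given $z$ are affected by only finitely many of the changes.

The critical points and the trajectories which end at them now form a graph $\Gamma$. Its vertices are the minima, and one edge passes through each point of index $1$. By \eqref{trap}, a compact set meets only finitely many edges, so $\Gamma$ is properly embedded in $\R^3$.

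Form a closed regular neighborhood $U\subset\Int V$ of $\Gamma$ from small balls about the minima, round in Morse coordinates, and thin disjoint tubes about the edges. We can arrange that $\xi$ points strictly out of $U$. This is automatic on the balls. Near a point of index $1$ we have $\xi=2(-y_1,y_2,y_3)$, and we use a cylinder $y_2^2+y_3^2\leq{\rm const}$. We continue it down the edge so that, in flow box coordinates, it widens as $u$ decreases. Finally, we round the corners.

Every trajectory outside $\Gamma$ begins in $\Int U$, crosses $\partial U$ exactly once and ends on $\partial V$. Hence $V-\Int U$ is diffeomorphic to $\partial U\times[0,1]$, and so $W\cong V\cong U$.

The boundary of $U$ consists of a sphere with finitely many holes for each vertex, and an annulus for each edge. So each component of $U$ has connected, nonempty boundary. The construction of $U$ used neither the connectedness nor the noncompactness of $M$, so even without these hypotheses,
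\begin{equation}\label{conn}
\text{each component of $W$ is bounded by exactly one component of $M$.}
\end{equation}
As our $M$ is connected, so is $\Gamma$. This completes the proof of item {\it 3}.

For the remaining items, let $\mathcal S$ be the class of all strongly Alexandrov embedded surfaces, connected or not, with mean curvature $H$ and second fundamental form bounded by $\Lambda$. Facts (a)--(d) and the regular neighborhood hold throughout $\mathcal S$. By \eqref{conn}, the components of a surface in $\mathcal S$ belong to $\mathcal S$.

\begin{assertion}\label{cpt}
Any sequence of surfaces $M_n\in\mathcal S$ through the origin has a subsequence which converges smoothly on compact sets, with multiplicity one, to a surface in $\mathcal S$.
\end{assertion}

\begin{proof}
The distance functions $d_n$ are $1$-Lipschitz and vanish at the origin, so a subsequence converges locally uniformly to a function $d_\infty$. Interior Schauder estimates bound all derivatives of the graphs in (d) near their centers, and hence all derivatives of $d_n$ on $\{0<d_n<2\ve\}$. So the convergence is smooth on $\{0<d_\infty<2\ve\}$, where $|\nabla d_\infty|=1$. Thus the surfaces $S_n=\{d_n=\ve\}$ converge smoothly, with multiplicity one, to the properly embedded surface $S=\{d_\infty=\ve\}$.

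The collar maps $x-t\nabla d_n(x)$ on $S_n\times[0,\ve]$ have Jacobians at least $\frac14$. They therefore converge to an immersion $x-t\nabla d_\infty(x)$ of $S\times[0,\ve]$. Attach this collar to $\{d_\infty\geq\ve\}$. We obtain a manifold $W_\infty$ which is properly immersed in $\R^3$, and hence complete and flat, and whose boundary is the limit of the $M_n$. For $t<\ve$, the point $y=x-t\nabla d_\infty(x)$ satisfies
$$d_\infty(y)=\ve-t,\qquad x=y+t\nabla d_\infty(y),$$
because the same identities hold for each $d_n$. So the immersion is one-to-one on $\Int W_\infty$.
\end{proof}

We now prove items {\it 4} and {\it 5}. Let $X$ be the set of connected surfaces in $\mathcal S$ with a base point over the origin. For $\Sigma\in X$, let $D(\Sigma)$ be the component of $\Sigma\cap\overline\B(\ve)$ which contains the base point; by (d), it is a graphical disk. Define the distance between $\Sigma$ and $\Sigma'$ to be the Hausdorff distance between $D(\Sigma)$ and $D(\Sigma')$.

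If this distance is zero, then the two disks and their mean curvature vectors agree, so the parallel surfaces $\{d=\ve\}$ of $\Sigma$ and $\Sigma'$ share an open set. These parallel surfaces are connected and properly embedded, and they are real analytic because $CMC$ surfaces are. So they coincide, and $\Sigma=\Sigma'$ as pointed surfaces. Thus $X$ is a metric space.

By Assertion~\ref{cpt}, any sequence in $X$ has a subsequence which converges smoothly, together with its base points. This subsequence converges in the metric to the component of the limit which contains the limiting base point. Hence $X$ is compact. It also follows that metric convergence is the same as smooth pointed convergence. So the topology is natural, in the sense that it does not depend on the small radius used to define the disks.

For $p\in M$, let $M_p\in X$ be the surface $M-p$ based at $p$. The map $p\mapsto M_p$ is continuous, and
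\begin{equation}\label{omega}
\T(M)=\bigcap_{R>0}\overline{\{M_p\mid p\in M,\ |p|\geq R\}}.
\end{equation}
The inclusion $\supset$ follows from the previous paragraph. Conversely, suppose that $\Sigma\in\T(M)$ comes from the translates $M-p_n$. Any point $q\in\Sigma$ is the limit of points $q_n-p_n$ on the corresponding sheets, with $q_n\in M$. Then $|q_n|\to\infty$ and $M_{q_n}\to\Sigma_q$. Taking $q$ to be the base point proves \eqref{omega}, and letting $q$ vary proves that
\begin{equation}\label{orbit}
\overline{\{\Sigma_q\mid q\in\Sigma\}}\subset\T(M)\qquad\text{for all }\Sigma\in\T(M).
\end{equation}

Since $M$ is proper and noncompact, \eqref{omega} is a nested intersection of nonempty compact sets. So $\T(M)$ is nonempty and compact. No $\Sigma\in\T(M)$ is compact, for then the smooth convergence would give $M$ a compact component. Hence $\T(\Sigma)$ is defined, and it lies in $\T(M)$ by \eqref{omega} and \eqref{orbit}. Items {\it 4} and {\it 5} follow.

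If $M\in\T(M)$, then \eqref{omega} and \eqref{orbit} show that $\T(M)$ is the closure of the connected set $\{M_p\mid p\in M\}$, so it is connected. If $M$ is invariant under translation by $\tau\neq\vec0$, then $M_p=M_{p+n\tau}$ for all $n$, so $M_p\in\T(M)=\T(M_p)$. This proves item {\it 6}.

If $\Delta$ is minimal and $\Sigma\in\Delta$, then $\T(\Sigma)$ is a nonempty invariant subset of $\Delta$ by item {\it 4}, so it equals $\Delta$. Conversely, suppose $\T(\Sigma)=\Delta$ for all $\Sigma\in\Delta$. Then $\Delta$ is invariant, and each nonempty invariant subset of it contains some $\T(\Sigma)=\Delta$. This proves item {\it 7}.

Let $\Delta$ be nonempty and invariant, and order the nonempty compact sets $\T(\Sigma)$, $\Sigma\in\Delta$, by inclusion. The members of a chain have a common element $\Sigma'$, and $\T(\Sigma')$ is a lower bound for the chain by item {\it 4}. By Zorn's lemma, there is a minimal member $\Delta_0\subset\Delta$. For $\Sigma\in\Delta_0$ we have $\T(\Sigma)\subset\Delta_0$, and hence $\T(\Sigma)=\Delta_0$. So item {\it 8} follows from item {\it 7}.

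Finally, a minimal invariant set has the form $\T(\Sigma)$ with $\Sigma\in\T(\Sigma)$. So item {\it 9} follows from items {\it 5} and {\it 6}, and Theorem~\ref{T} is proved. \qed

\begin{remark}
The proofs of items {\it 1}--{\it 3} use only that the mean curvature is at least $H$, not that it is constant. Condition (iii) in Assertion~\ref{morse} cannot be omitted. On the slab $\{|x_3|\leq1\}$, the function $|x|^2$ satisfies (i) and (ii), but a slab is not a handlebody.
\end{remark}

\section{Embedded $CMC$ surfaces with a large ratio of area to volume.}

In this section we justify the larger ball on the right of \eqref{av}. We note that the area estimate proved in~\cite{mt2} also uses a larger ball.

\begin{theorem}\label{ex}
There is a $\Lambda$ for which the ratio
$$\frac{\Area(M\cap\B(p,R))}{\Vol(W\cap\B(p,R))},\qquad p\in M,\quad R\geq1,$$
is unbounded among the connected, noncompact, properly embedded surfaces $M$ with $H=1$ and second fundamental form bounded by $\Lambda$.
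\end{theorem}

In the examples, one Delaunay tube passes through the center of a large ball and many others graze its boundary. We connect the tubes far away by the end-to-end gluing of Ratzkin~\cite{ra} (see also~\cite{jp}). Since we need to control their positions, we include the gluing argument, in a fixed point form familiar from gauge theory~\cite[\S7.2]{dk}. We use three known results.

\begin{enumerate}
\item[(A)] There is an embedded genus zero surface $Y$ with $H=1$ and three ends, which are permuted by a rotation of order three~\cite{kap}. The ends converge exponentially to congruent Delaunay surfaces of small necksize~\cite{kks}, along three coplanar rays from the origin.

\item[(B)] The Jacobi operator $J$ of $Y$ has no $L^2$ kernel, and the three necksizes are local coordinates on the moduli space near $Y$. This follows from the two main theorems of~\cite{gkkrs}: the classifying map is a diffeomorphism, and it sends $Y$ to a small equilateral spherical triangle whose side lengths are the necksizes.

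\item[(C)] Let $t$ be the distance along the axes, and let $E^k$ be the space of functions $v$ on $Y$ with $e^{\gamma t}v$ in the Sobolev space $W^{k,2}$, where $\gamma>0$ is small. Let $Z$ be spanned by the Jacobi fields of the three Delaunay surfaces which come from rigid motions and from changing the necksize, each cut off to its end. When $J$ has no $L^2$ kernel, $J\colon E^4\oplus Z\to E^2$ is onto, and its kernel is the tangent space to the manifold of nearby $CMC$ surfaces~\cite{kmp}.
\end{enumerate}

Consider a finite tree of segments and rays in $\R^3$, with three edges meeting at angles $2\pi/3$ at each vertex. Place a copy $Y_a$ of $Y$ at each vertex $a$, with its axes along the edges. Call the tree {\em admissible} if, for each segment $e=ab$, the surfaces $Y_a$ and $Y_b$ have the same Delaunay asymptote $D_e$ along $e$. This only requires the lengths of the segments to lie in a fixed arithmetic progression, whose step $T$ is the Delaunay period.

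\begin{assertion}\label{glue}
Let $G_L$, $L\to\infty$, be admissible trees of one combinatorial type, whose segments have length at least $L$ and whose vertices are at distance $O(L)$ from the origin. Truncate each $Y_a$ at the midpoints of the adjacent segments. For large $L$, there is a complete connected immersed surface $M_L$ with $H=1$ which is obtained from these pieces as follows. The core and the three ends of each piece are moved by rigid motions which are exponentially close in $L$ to the identity, and the result is perturbed by an amount which tends to zero uniformly in $C^2$.
\end{assertion}

\begin{proof}
Write $Y$ as a small normal graph over a surface whose ends are exactly Delaunay. We deform $Y$ by varying the graph function $v\in E^4$, and then applying rigid motions $g=(g_1,g_2,g_3)$ to the ends, cut off to the identity on a fixed compact core. The mean curvature minus one is a smooth function of $(v,g)$ with values in $E^2$. Its differential at $Y$ is $J$ applied to the normal part of the variation. This differential is onto by (C), since by (B) the necksize components in $Z$ can be removed by subtracting an element of the kernel. The implicit function theorem gives a Lipschitz map $\phi\mapsto(v,g)$ on a small closed ball about $0$ in $E^2$, such that the deformed surface has mean curvature $1+\phi$ and equals $Y$ when $\phi=0$.

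Choose $\phi_a$ in this ball for each vertex, and let $v_a$ and $g_{a,e}$ be the resulting data for $Y_a$. Because $G_L$ is a tree, there are unique rigid motions $Q_a$, equal to the identity at one chosen vertex, with $Q_ag_{a,e}=Q_bg_{b,e}$ for every segment $e=ab$. Move the deformed $Y_a$ by $Q_a$. Up to one common rigid motion, the two ends along $e$ are then the normal graphs of $v_a$ and $v_b$ over $D_e$.

Let $t\in[-\ell,\ell]$ be arc length on $e$ from $a$ to $b$, so that $\ell\geq L/2$. Take a cutoff function $\chi_a$ which is $1$ for $t\leq\frac\ell2$ and $0$ for $t\geq\frac\ell2+1$, and put $\chi_b(t)=\chi_a(-t)$. Join the two ends by the graph of $\chi_av_a+\chi_bv_b$. Write $1+h(v)$ for the mean curvature of the graph of $v$ over $D_e$, so that $h(0)=0$ and $h(v_a)=\phi_a$. Set
$$\rho_e=h(\chi_av_a+\chi_bv_b)-\chi_ah(v_a)-\chi_bh(v_b).$$
This function is supported in $|t|\leq\frac\ell2+1$. On each band of unit length, $\rho_e\in W^{2,2}$ depends smoothly on $v_a,v_b\in W^{4,2}$, with uniform bounds, and
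$$\|v_a\|\leq Ce^{-\gamma(\ell+t)},\qquad\|v_b\|\leq Ce^{-\gamma(\ell-t)}.$$
For $|t|\leq\frac\ell2$, $\rho_e$ vanishes when either $v_a$ or $v_b$ does, so it is $O(\|v_a\|\|v_b\|)=O(e^{-2\gamma\ell})$. For $-\frac\ell2-1\leq t\leq-\frac\ell2$, it vanishes when $v_b$ does, so it is $O(e^{-3\gamma\ell/2})$.

Let $\psi_a+\psi_b=1$ be a partition of unity on $e$, with $\psi_a$ supported in $t\leq1$ and $\psi_b$ in $t\geq-1$. The weight on $Y_a$ is $e^{\gamma(\ell+t)}$, so $\psi_a\rho_e$ has norm $O(e^{-\gamma\ell})$ in $E^2$. By the same vanishing properties, its Lipschitz constant as a function of $(\phi_a,\phi_b)$ is $O(e^{-\gamma\ell})$. By the contraction principle, for large $L$ the system
$$\phi_a=-\sum_{e=ab}\psi_a\rho_e$$
has a solution with $\|\phi_a\|=O(e^{-\gamma L/2})$.

For this solution, $\phi_a$ vanishes on the core and along the rays. Along a segment, $\chi_a\phi_a=\phi_a$ and $\chi_b\phi_b=\phi_b$, so $h(\chi_av_a+\chi_bv_b)=\rho_e+\phi_a+\phi_b=0$. Thus the joined surface has $H=1$. The stated estimates follow from the bound on $\phi_a$ and the embedding $W^{4,2}\subset C^2$.
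\end{proof}

\noindent{\it Proof of Theorem~\ref{ex}.} Choose $\Lambda$ larger than the supremum of the norm of the second fundamental form of $Y$, and suppose that the ratio is always at most $c$. Let $m(R)=\Vol(W\cap\B(p,R))$. The divergence theorem for the field $x-p$ gives
$$3m(R)\geq R\,m'(R)-R\Area(M\cap\B(p,R))$$
for almost every $R$. So $m'\leq(c+3)m$ for $R\geq1$, and
\begin{equation}\label{growth}
m(R+s)\leq e^{2s(c+3)}\,m(R-s)\qquad\text{whenever } 0<s\leq R-1.
\end{equation}
We will build a surface which violates \eqref{growth}.

Fix a large integer $n$, and let $R=Kn$ with $K=40(2T+10)$. Let $L$ be a much larger admissible length. In the plane $\{x_2=0\}$, take the zigzag with vertices
$$\big(\tfrac{\sqrt3}{2}jL,\ 0,\ (-1)^j\tfrac L4\big),\qquad j=0,\ldots,2n,$$
and continue it by a ray at each end. At the $j$-th vertex attach a vertical segment, upward for even $j$ and downward for odd $j$. End this segment with a fork of two rays. The fork lies in a vertical plane which we are free to choose, and its rays make an angle $\pi/6$ with the horizontal.

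Let $A$ be the vertical line through the points $o^\pm=(0,nL,\pm3nL)$. For $j=0$, choose the plane to contain $A$. For $j\geq1$, choose it to pass at distance $R$ from $A$, always on the same side. Call the ray of the fork which enters $\{x_2>0\}$ its {\em forward ray}. Choose an admissible length for the vertical segment so that the forward ray comes closest to $A$ at a height within $T$ of $(-1)^j3nL$. This length lies between $L$ and $4nL$, and we have defined an admissible tree $G_L$.

We check that $M_L$ is embedded. As $L\to\infty$, the trees $\frac1LG_L$ converge to a configuration in which all rays have different directions. In this limit, nonadjacent edges are disjoint, except that the even forward rays all pass through $o^+/L$ and the odd ones through $o^-/L$. Indeed, the forks meet $\{x_2=0\}$ only at their vertices, and their horizontal projections are distinct lines through one point.

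It remains to separate the forward rays of equal parity. Let $w_j$ be the horizontal unit direction of the $j$-th one. After vertical shifts of at most $T$, their horizontal positions relative to $A$ at a common height are
$$\sigma w_0\qquad\text{and}\qquad\sigma w_j+Rw_j^\perp\quad(j\geq1),$$
with the same number $\sigma$. Two such points are at least $R\sin(\theta/2)$ apart, where $\theta$ is the angle between their directions. For large $L$, we have $\theta\geq\frac1{5n}$. Since the rays make an angle $\pi/6$ with the horizontal, the distance between them is at least $\frac13R\sin(\theta/2)-2T\geq10$.

The Delaunay tubes have radius at most $1$, and $Y$ is embedded. So by Assertion~\ref{glue}, for large $L$ the connected surface $M_L$ is properly embedded, and its second fundamental form is bounded by $\Lambda$.

Let $p$ be a point of $M_L$ nearest to $o^+$; it lies within $T+2$ of $o^+$. Inside $\B(p,2R)$, the region $W$ consists of $n+1$ solid tubes. One passes through $p$. The axes of the other $n$ are at distance $R+O(1)$ from $p$, with an error bounded in terms of $Y$ alone. So for some $s$ depending only on $Y$, these $n$ tubes miss $\B(p,R-s)$, and each runs for a length at least $\sqrt R$ inside $\B(p,R+s)$. Hence
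$$m(R-s)\leq CR,\qquad m(R+s)\geq C^{-1}n\sqrt R=(CK)^{-1}R^{3/2},$$
where $C$ depends only on $Y$. For large $n$ this contradicts \eqref{growth}, which proves the theorem. \qed

\end{document}
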